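\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\PPP}{\PP^1\times\PP^1}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Sl}{\mathcal{S}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tor}{Tor}

\title{Bundles over $\PPP$ and Nahm's equations on $S^1$,\\ without monads}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Charbonneau and Hurtubise identified the irreducible solutions of rank $(k,k+j)$
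to Nahm's equations on the circle with framed rank 2 bundles on $\PPP$ carrying a
flag of degree $j$ along a line. We give a short, self-contained proof. An
elementary lemma on a module with two filtrations replaces the monads, and the
real equation is solved by one minimization over the whole circle, poles included.
\end{abstract}

\section{Introduction.}

Calorons are instantons on $S^1\times\mathbb{R}^3$. The Nahm transform turns them
into solutions of Nahm's equations on a circle \cite{CH2}. They can also be viewed
as monopoles for a loop group \cite{GM}, and then Atiyah's work \cite{At} suggests
that they are classified by holomorphic bundles on $\PPP$ with a flag along a
line. For $SU(2)$, Charbonneau and Hurtubise \cite{CH} proved that the two
descriptions agree.

\begin{theorem}\label{main}
Let $k,j\ge0$. There is a natural bijection between the isomorphism classes of

1) rank two holomorphic bundles $E$ on $\PPP$ with $c_1=0$ and $c_2=k$,
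trivialized along $\{\infty\}\times\PP^1\cup\PP^1\times\{\infty\}$, together with
a subbundle $L\cong\OO(-j)$ of $E|_{\PP^1\times\{0\}}$ whose fiber at
$(\infty,0)$ is spanned by the second vector of the trivialization;

2) irreducible solutions of rank $(k,k+j)$ to Nahm's equations
(\ref{complex}), (\ref{real}) on the circle, with the boundary conditions of
Section \ref{sec:complexes}, up to unitary gauge transformations.
\end{theorem}

The proof in \cite{CH} builds four monads from a Beilinson spectral sequence,
normalizes them and the maps between them, and converts the result into sheaves on
$\PP^1$ and then into a Nahm complex. For the real equation it refers to
Hurtubise's analysis on an interval \cite{Hu}. Takayama \cite{Ta} later treated
all ranks by passing through chainsaw quiver varieties (see also \cite{NT}). That
route rests on the work of Finkelberg and Rybnikov \cite{FR}, who obtain the
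chainsaw quiver from the ADHM theorem on a cyclic cover, and on the known moduli
spaces of Nahm's equations on an interval. Monads are again the main tool in the
extension to the Taub--NUT space \cite{ChH}.

The proof given here quotes no result on instantons, monopoles or quivers. It has
three steps.
\begin{itemize}
\item In Section \ref{sec:bundles}, the pairs $(E,L)$ are matched with
chainsaw matrices.
\item In Section \ref{sec:complexes}, these matrices are matched with Nahm
complexes.
\item In Section \ref{sec:real}, we show that each irreducible Nahm complex is
equivalent to exactly one solution.
\end{itemize}

The main saving is in the first step. Let $y$ be the coordinate on the second
factor. The sections of $E$ over $y\in\C^*$ are filtered by their order at $y=0$
and by their order at $y=\infty$. Dividing by both filtrations gives a periodic
zigzag of sheaves on $\PP^1$, and the sections of $E$ are just the finitely
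supported compatible sequences in this zigzag (Lemma \ref{filtrations}). So the
bundle is a kernel, and nothing has to be normalized. A second saving comes from
grading the matrices at a pole by spin, which gives the regularity of a solution
and its normal form together (Lemma \ref{poles}). A reader who grants the
analysis, as in \cite{CH}, can stop before that lemma.

Several ingredients are borrowed. The sheaves in the zigzag are those of
\cite{CH}, and the matrices are those of \cite{FR,Ta}. Lemmas \ref{basis} and
\ref{slice} are versions of the linear algebra in \cite{Hu,Ta} and of Kostant's
slice \cite{Ko}. The kernel description of $E$ can be seen as a relative Beilinson
resolution, or as a one-dimensional case of the coherent-constructible
correspondence \cite{FLTZ}. The link between poles and slices, and the
linearization at a pole, are known from \cite{Kr,Bi,MW}. The variational method
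and the convexity argument for uniqueness are Donaldson's \cite{Do}, and the way a
destabilizing subbundle is produced follows Uhlenbeck--Yau \cite{UY} and Simpson
\cite{Si}. What we use without proof is textbook material: GAGA, semicontinuity,
Riemann--Roch, $\Tor$, representations of $sl_2$, and Sobolev spaces on an
interval.

\section{From bundles to matrices, and back.}\label{sec:bundles}

Let $(V',B')$ and $(V,B)$ be vector spaces with endomorphisms. A \emph{triangle}
from $V'$ to $V$ consists of $A\colon V'\to V$, $u\in V$ and $w\in V'^*$ with
\[BA-AB'=uw.\]
It is \emph{nondegenerate} if no eigenvector of $B'$ is killed by both $A$ and
$w$, and no eigenvector of $B^T$ is killed by both $A^T$ and $u^T$. The transpose
$(A^T,w^T,-u^T)$ is then also a nondegenerate triangle.

A \emph{datum} consists of $(V_0,B_0)$ and $(V_1,B_1)$, of dimensions $k$ and
$k+j$, and of nondegenerate triangles $(A_m,u_m,w_m)$ from $V_{m+1}$ to $V_m$, for
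$m\in\Z/2$. An \emph{eigenvector} of the datum is a nonzero pair $(v_0,v_1)$ such
that, for some $x\in\C$ and $y\in\C^*$,
\begin{equation}\label{eigen}
B_mv_m=xv_m,\qquad w_mv_{m+1}=0,\qquad A_1v_0=v_1,\qquad A_0v_1=yv_0.
\end{equation}
A \emph{co-eigenvector} is an eigenvector of the transposed datum, that is, a
nonzero pair of covectors with
\begin{equation}\label{coeigen}
\lambda_mB_m=x\lambda_m,\qquad \lambda_mu_m=0,\qquad
\lambda_0A_0=\lambda_1,\qquad \lambda_1A_1=y\lambda_0.
\end{equation}
The datum is \emph{irreducible} if it has neither.

Let $(x,y)$ be coordinates on $\PPP$, and $\pi$ the projection to the $x$-line. A
pair $(V,B)$ is the same as a torsion sheaf $Q$ on this line, supported away from
$\infty$: one takes $V=H^0(Q)$, with $B$ multiplication by $x$.

\begin{lemma}\label{triangles}
Triangles from $V'$ to $V$ correspond to extensions
$0\to\OO\to P\xrightarrow{r}Q'\to0$ equipped with a map $\ell\colon P\to Q$. The
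triangle is nondegenerate if and only if $\ell$ is onto and $\ker\ell$ is a line
bundle.
\end{lemma}

\begin{proof}
As $\OO(-1)$ has no cohomology, each $v\in V'$ has a unique lift
$\tilde v\in H^0(P)$ vanishing at $\infty$. The section
$x\tilde v-\widetilde{B'v}$ maps to zero in $Q'$, so it is a constant
$w(v)\in H^0(\OO)$. Hence the cokernel of
\[(x-B',-w)\colon V'\otimes\OO(-1)\to(V'\oplus\C)\otimes\OO\]
maps to $P$. For any $w$ this cokernel is an extension of $Q'$ by $\OO$, so the map
is an isomorphism, and extensions correspond to covectors $w$. A map $\ell$ is
given by the images $Av=\ell(\tilde v)$ and $u=\ell(1)$ of the generators, subject
to $BA-AB'=uw$.

The part of $P$ killed by the maximal ideal of $x\in\C$ is
\begin{equation}\label{tor}
\Tor_1(P,\C_x)=\{v\in V'\mid B'v=xv,\ wv=0\}.
\end{equation}
On it, $r$ acts as the inclusion and $\ell$ acts as $A$. So the first
nondegeneracy condition says that $\ker\ell$ is torsion free. The second says that
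$\ell$ is onto in every fiber.
\end{proof}

A datum is therefore a zigzag of surjections, of period two,
\[\cdots\longrightarrow Q_0\xleftarrow{\ \ell_0\ }P_0\xrightarrow{\ r_0\ }Q_1
\xleftarrow{\ \ell_1\ }P_1\xrightarrow{\ r_1\ }Q_2\longleftarrow\cdots,\]
in which $\ker r_m=\OO$. Counting degrees, $\ker\ell_0\cong\OO(j)$ and
$\ker\ell_1\cong\OO(-j)$. Define
\begin{equation}\label{sum}
\delta\colon\bigoplus_{m\in\Z}P_m\to\bigoplus_{m\in\Z}Q_m,\qquad
(\delta p)_m=\ell_mp_m-r_{m-1}p_{m-1}.
\end{equation}
If $y$ acts as the shift $m\mapsto m+2$, this is the direct image from
$\PP^1\times\C^*$ of the following map on $\PPP$:
\begin{equation}\label{delta}
\delta\colon\pi^*P_0\oplus\pi^*P_1\to\pi^*Q_0(0,1)\oplus\pi^*Q_1,\qquad
\delta(p_0,p_1)=(\ell_0p_0-y\,r_1p_1,\ \ell_1p_1-r_0p_0).
\end{equation}
Over $y\ne\infty$ and $y\neq0$, the direct images of (\ref{delta}) are respectively
\begin{equation}\label{halves}
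\bigoplus_{m\ge0}P_m\to\bigoplus_{m\ge0}Q_m
\qquad\text{and}\qquad
\bigoplus_{m\le1}P_m\to\bigoplus_{m\le2}Q_m.
\end{equation}

\begin{lemma}\label{kernel}
The map (\ref{delta}) is onto with locally free kernel along $y=0$ and $y=\infty$.
It is so everywhere if and only if the datum is irreducible.
\end{lemma}

\begin{proof}
The source and target have locally free resolutions of length one. Thus $\delta$ is
onto with locally free kernel at a point exactly when it is onto on the fiber and
injective on $\Tor_1$ at that point. For $x=\infty$ there is nothing to check. At
$y=0$ and $y=\infty$ the map is triangular, with diagonal entries $\ell_0,\ell_1$
or $-r_1,-r_0$, and these have both properties. At $(x,y)\in\C\times\C^*$, the
kernel on $\Tor_1$ is given by Equations (\ref{eigen}), in view of (\ref{tor}). The
dual of the cokernel on the fiber is given by Equations (\ref{coeigen}).
\end{proof}

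The next lemma produces such zigzags.

\begin{lemma}\label{filtrations}
Let $N$ be a module with a decreasing filtration $F^m$ and an increasing filtration
$G_m$, $m\in\Z$, such that $N=\bigcup F^m=\bigcup G_m$ and $F^m\cap G_{m-1}=0$ for
all $m$. Set
\[P_m=N/(F^{m+1}+G_{m-1}),\qquad Q_m=N/(F^m+G_{m-1}),\]
with the projections $\ell_m\colon P_m\to Q_m$ and $r_m\colon P_m\to Q_{m+1}$. Then

1) $\ker\ell_m=F^m/F^{m+1}$ and $\ker r_m=G_m/G_{m-1}$;

2) an element of $N$ lies in $F^m$ if and only if it vanishes in $P_i$ for all
$i<m$, and in $G_m$ if and only if it vanishes in $P_i$ for all $i>m$;

3) the sequence $0\to N\to\bigoplus P_m\xrightarrow{\delta}\bigoplus Q_m\to0$ is
exact.
\end{lemma}

\begin{proof}
Statement 1 follows from $F^m\cap G_{m-1}=0$. By it, an element of $F^i$ vanishes in
$P_i$ exactly when it lies in $F^{i+1}$. Induction from $i\ll0$ gives statement 2
for $F$, and the case of $G$ is symmetric. In particular $N$ injects into the
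direct sum, and clearly it lands in $\ker\delta$.

Suppose $\delta p=0$. Lift the $p_i$ to $s_i\in N$, almost all zero, and write
$s_i-s_{i-1}=f_i+g_i$ with $f_i\in F^i$ and $g_i\in G_{i-1}$, almost all zero. Put
$s=\sum f_i$. Then
\[s_m=s-\sum_{i>m}f_i+\sum_{i\le m}g_i\equiv s\pmod{F^{m+1}+G_{m-1}},\]
so $s$ maps to $p$. Finally, the class of any $s\in N$ in $Q_m$ is $\delta p$,
where $p_i=[s]$ for $i\ge m$ and $p_i=0$ for $i<m$.
\end{proof}

\begin{theorem}\label{bundles}
Pairs $(E,L)$ as in Theorem \ref{main} correspond bijectively, up to isomorphism,
to irreducible data.
\end{theorem}

\begin{proof}
Start from $(E,L)$, with trivialization $\eps_0,\eps_1$, and work algebraically. Let
$N=\pi_*(E|_{\PP^1\times\C^*})$. Define subsheaves of $N$ as follows:
\begin{itemize}
\item $F^0$ consists of the sections regular at $y=0$, and $F^1$ of those among
them whose value there lies in $L$;
\item $G_1$ consists of the sections regular at $y=\infty$, and $G_0$ of those among
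them whose value there is a multiple of $\eps_0$;
\item $F^{m+2}=yF^m$ and $G_{m+2}=yG_m$.
\end{itemize}
Then $F^m/F^{m+1}$ is $\OO(j)$ for $m$ even and $\OO(-j)$ for $m$ odd. Setting
$\eps_{m+2}=y\eps_m$, the section $\eps_m$ identifies $G_m/G_{m-1}$ with $\OO$. Over
$x=\infty$ the $\eps_i$ form a basis of $N$, in which $F^m$ is spanned by those with
$i\ge m$ and $G_m$ by those with $i\le m$.

Gluing $F^m$ to $G_{m-1}$ gives a bundle $E_m$ on $\PPP$, with
\[\pi_*E_m=F^m\cap G_{m-1},\qquad R^1\pi_*E_m=N/(F^m+G_{m-1})=Q_m.\]
On the line $x=\infty$ it is $\OO(-1)^2$, so both direct images vanish near
$\infty$. The first is torsion free, hence zero, and Lemma \ref{filtrations} applies
to the stalks. As $E_0=E(0,-1)$, Riemann--Roch shows that $Q_0$ has length
$-\chi(E_0)=c_2(E)=k$. The sheaf $P_0$ is an extension of $Q_0$ by $\OO(j)$ and of
$Q_1$ by $\OO$, so $Q_1$ has length $k+j$. By Lemma \ref{triangles}, we have a
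datum.

Statements 2 and 3 of Lemma \ref{filtrations} identify $F^0$ and $G_1$ with the
kernels of the maps (\ref{halves}). So $E$ is the kernel of (\ref{delta}), and the
datum is irreducible by Lemma \ref{kernel}. The flag $L$ is cut out by $p_0=0$. Over
$x=\infty$, the vectors $\eps_0,\eps_1$ are the sections $1$ of $P_0,P_1$, and this
determines the trivialization along $y=\infty$ as well. Thus the datum determines
the pair.

Conversely, take an irreducible datum and let $E$ be the kernel of (\ref{delta}). It
is a bundle, trivialized near $x=\infty$ by the sections $1$ of $P_0$ and $P_1$,
which we call $\eps_0,\eps_1$. The target of $\delta$ is flat over the $y$-line, so
the triangular forms of $\delta$ give exact sequences
\[0\to\ker\ell_1\to E|_{y=0}\to\ker\ell_0\to0,\qquad
0\to\ker r_0\to E|_{y=\infty}\to\ker r_1\to0.\]
The first defines $L\cong\OO(-j)$, spanned by $\eps_1$ at $x=\infty$. The second is
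an extension of $\OO$ by $\OO$, so $\eps_0,\eps_1$ extend to a trivialization along
$y=\infty$, in which they give the generators $1$ of $\ker r_0$ and $\ker r_1$.

It remains to see that this pair returns the given datum, which also gives
$c_2(E)=k$. Here $N$ is the kernel of (\ref{sum}), and $F^m$, $G_m$ consist of the
sequences supported in $i\ge m$, $i\le m$. Cutting a sequence in two shows that
$N\to P_m$ has kernel $F^{m+1}+G_{m-1}$, and that $N\to Q_m$ has kernel
$F^m+G_{m-1}$. These maps are onto. Indeed, any germ $p_0$ or $p_1$ belongs to a pair
with $\ell_1p_1=r_0p_0$. The maps (\ref{halves}) and their shifts by $\pm2$ are
onto, so this pair extends in both directions to an element of $N$.
\end{proof}

\section{From matrices to Nahm complexes.}\label{sec:complexes}

Cut the circle into the arcs $I_0=[\theta_0,\theta_\infty]$ and
$I_1=[\theta_\infty,\theta_0+2\pi]$. On them take Hermitian bundles of ranks $k$ and
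$k+j$, with a connection $D=d/d\theta+\alpha$ and an endomorphism $\beta$. Write
$D=\nabla+T$, where $\nabla$ is unitary and $T=(\alpha+\alpha^*)/2$. Nahm's
equations are
\begin{gather}
\beta'+[\alpha,\beta]=0,\label{complex}\\
\mu:=(\alpha+\alpha^*)'+[\alpha,\alpha^*]+[\beta,\beta^*]
=2\nabla T+[\beta,\beta^*]=0.\label{real}
\end{gather}
They are unchanged if the coordinate is reversed, $\alpha$ and $T$ changing sign.
The fields are smooth on $I_0$, and $\nabla$ is smooth on both closed arcs. At each
of the two marked points, let $W$ be the fiber on the side of $I_0$.

\emph{If $j=0$}, the fields are also smooth on $I_1$, and the two fibers are
identified unitarily. One is given $u\in W$ and $w\in W^*$, and the jumps (right
limit minus left limit) are
\begin{equation}\label{jumps}
\Delta\beta=uw,\qquad 2\Delta T=w^*w-uu^*.
\end{equation}

\emph{If $j>0$}, the fiber on the side of $I_1$ is identified unitarily with
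$W\oplus\C^j$. Let $sl_2$ act on this space, by zero on $W$ and on $\C^j$ by
\[Je_n=\bigl(n-\tfrac{j+1}2\bigr)e_n,\qquad J_+e_n=\sqrt{n(j-n)}\,e_{n+1},
\qquad J_-=J_+^*.\]
Use as coordinate on $I_1$ the distance $t$ to the marked point, and use the
$\nabla$-parallel frame. Then $T-J/t$ and $\beta-J_+/t$ must have diagonal blocks
analytic at $t=0$, and off-diagonal blocks equal to $t^{(j-1)/2}$ times analytic
functions. The $W$-blocks of $T\,d\theta$ and $\beta$ must be continuous across the
marked point.

A \emph{gauge transformation} is a bundle isomorphism, continuous on each closed
arc, whose two values at a marked point have the form $g_0$ and $\diag(g_0,1)$. When
$j=0$ it also acts on $u$ and $w$. A solution is \emph{reducible} if there is a line
subbundle on each arc, preserved by $\nabla,T,\beta,\beta^*$, whose limits on the
two sides of each marked point are one and the same line in $W$. When $j=0$ this
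line must be killed by $w$ and $u^*$.

\begin{remark}
These are the conditions of \cite{CH}, written in a parallel gauge and with the
residues normalized to suit (\ref{complex}) and (\ref{real}). The extra vector
attached there to a pole is $e_1$, which determines the other $e_n$. For $j=0$, the
product $uw$ may vanish, and the jump of $T$, not displayed in \cite{CH}, is the
usual one \cite[Sect.~2]{ChH}. Reducibility is meant in the sense of an invariant
line subbundle, as at the end of \cite{CH}.
\end{remark}

For $j>0$, decompose $\End(W\oplus\C^j)$ under $sl_2$. \emph{Weights} are the
eigenvalues of $\ad J$. The $W$-block has spin $0$, the off-diagonal blocks have
spin $(j-1)/2$, and the last block has integer spins. The \emph{slice}
$\Sl=J_++\ker\ad J_-$ consists of the matrices
\begin{equation}\label{sigma}
\Sigma=\begin{bmatrix}B&b\,e_j^*\\ e_1a&J_++p(J_-)\end{bmatrix},
\qquad a\in W^*,\quad b\in W,\quad p\text{ a polynomial}.
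\end{equation}
We note one property of such a matrix.
\begin{itemize}
\item[$(*)$] If the last nonzero $\C^j$-coordinate of $v$ is the $n$th, with $n<j$,
then that of $\Sigma v$ is the $(n+1)$th.
\end{itemize}

\begin{lemma}\label{basis}
Suppose $\dim V=\dim V'+j$ with $j\geq0$. A triangle from $V'$ to $V$ is
nondegenerate if and only if $V=AV'\oplus\langle u,Bu,\dots,B^{j-1}u\rangle$. In
that case $A$ is injective.
\end{lemma}

\begin{proof}
Such a decomposition forces $A$ to be injective, and nondegeneracy follows. For the
converse, let $U_n=AV'+\langle u,\dots,B^{n-1}u\rangle$, so that
$BU_n\subset U_{n+1}$. If $U_n=U_{n+1}$, this space is $B$-invariant and contains
$AV'$ and $u$, so it is $V$. Hence the dimension of $U_n$ grows by one at each step
until $U_n=V$, and we need only show that $A$ is injective. If $u\in AV'$, then $A$
is onto, hence injective. If not, $Av=0$ gives $-AB'v=u\,wv$, so both sides vanish.
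Then $\ker A$ is $B'$-invariant and killed by $w$, hence zero.
\end{proof}

\begin{lemma}\label{slice}
Let $j>0$.

1) Suppose $c\Sigma=\Sigma'c$ with $\Sigma,\Sigma'\in\Sl$, and
$t^{-J}c\,t^J\to\diag(g_0,1)$ as $t\to0$, with $g_0$ invertible. Then
$c=\diag(g_0,1)$.

2) For a nondegenerate triangle as in Lemma \ref{basis}, there is a unique
isomorphism $\kappa\colon V'\oplus\C^j\to V$ with $\kappa|_{V'}=A$, $\kappa e_1=u$
and $\kappa^{-1}B\kappa\in\Sl$.
\end{lemma}

\begin{proof}
We use that $\ad J_+$ is injective on negative weights, that $\ker\ad J_-$ has
weights $\le0$, and that $\End=\im\ad J_+\oplus\ker\ad J_-$.

1) As $\diag(g_0,1)$ normalizes $\Sl$, we may take $g_0=1$. The limit then says that
$c-1$ has only negative weights. If $c\neq1$, let $n$ be the nonzero component of
$c-1$ of highest weight, say $-m$. The part of $c\Sigma=\Sigma'c$ of weight $1-m$
shows that $[n,J_+]\in\ker\ad J_-$. Hence $n=0$, a contradiction.

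2) Use the decomposition of Lemma \ref{basis}, with $e_n$ a suitable multiple of
$B^{n-1}u$. Then $B$ has the shape (\ref{sigma}), except that its last block is
$J_++C$ with $C$ upper triangular, that is, of weights $\le0$. Let
$n\in\End(\C^j)$ have weight $-m-1$. Conjugation by $1+n$ fixes $e_1$ and $e_j^*$,
adds $[n,J_+]$ to the part of $C$ of weight $-m$, and leaves the higher weights
alone. Taking $m=0,1,\dots$ in turn, we move $C$ into $\ker\ad J_-$.

Two choices of $\kappa$ differ by a map $c$ which fixes $V'$ and sends
$\Sigma^ne_1$ to $\Sigma'^ne_1$. So $c$ is unipotent and upper triangular on $\C^j$,
and $c=1$ by statement 1.
\end{proof}

A \emph{Nahm complex} is a solution of Equation (\ref{complex}) alone, with the
following conditions at the marked points. If $j=0$, we ask only that
$\Delta\beta=uw$. If $j>0$, we ask that the $D$-parallel sections on $I_1$ be
\begin{equation}\label{normal}
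\gamma(t)\,t^{-J}v,\qquad v\in W\oplus\C^j,\qquad\text{where }\gamma(t)=1+O(t),
\end{equation}
and that $\beta$ act on $v$ by some $\Sigma\in\Sl$ whose $W$-block is the value of
$\beta$ on the side of $I_0$. By Lemma \ref{slice}, the label $v$ does not depend on
the choice of $\gamma$, and a gauge transformation acts on it by $\diag(g_0,1)$.

A Nahm complex has a datum. Let $V_m$ be the space of $D$-parallel sections on
$I_m$, with $B_m$ the action of $\beta$. The triangle with $m=1$ comes from
$\theta_\infty$, and the one with $m=0$ from $\theta_0$. For $j=0$, the maps $A_m$
are the identifications of the fibers, and $u_m,w_m$ are given. For $j>0$, each
marked point identifies $V_1$ with $V_0\oplus\C^j$ through (\ref{normal}). In the
notation of (\ref{sigma}) we set
\[(A_1,u_1,w_1)=(\text{inclusion},\,e_1,\,a),\qquad
(A_0,u_0,w_0)=(\text{projection},\,-b,\,e_j^*).\]
These triangles are nondegenerate, by $(*)$ and Lemma \ref{basis}.

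There is also a \emph{dual} complex. Take the dual bundles and connection, with
$\beta^T$ and with $(w^T,-u^T)$ in place of $(u,w)$. Reverse the order of the $e_n$,
and reflect the circle so as to exchange the marked points. The resulting datum is
the transpose, up to the signs of the $u_m$ and $w_m$. The dual of a solution is a
solution, and is reducible exactly when the original is.

\begin{theorem}\label{complexes}
Nahm complexes, up to gauge transformations, correspond bijectively to isomorphism
classes of data.
\end{theorem}

\begin{proof}
A datum determines a unique identification $\kappa\colon V_0\oplus\C^j\to V_1$ at
each marked point, putting its triangle in the form above. For $j>0$ this is Lemma
\ref{slice} and its transpose. For $j=0$ it is $A_1$ or $A_0^{-1}$, and we set $J=0$.
An isomorphism of data therefore induces a bundle map $g$ intertwining $D$ and
$\beta$, and by (\ref{normal})
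\begin{equation}\label{Ot}
g=\tilde\gamma\,\diag(g_0,1)\,\gamma^{-1}=\diag(g_0,1)+O(t).
\end{equation}
So $g$ is a gauge transformation.

To realize a given datum, take the product bundles $I_m\times V_m$, with
$D=d/d\theta$ and $\beta=B_m$. Give $V_0$ a constant metric. Give $V_1$ any smooth
metric, over the interior of $I_1$, for which the frame $\kappa t^J$ is unitary near
each end. In that frame, for $j>0$,
\begin{equation}\label{model}
\alpha=J/t,\qquad\beta=t^{-J}\Sigma\,t^J,
\end{equation}
so (\ref{normal}) holds with $\gamma=1$. We call this complex a \emph{model} for the
datum.
\end{proof}

\begin{lemma}\label{sub}
The datum of a Nahm complex has an eigenvector if and only if there is a nonzero
subbundle $S$ on each arc, preserved by $D$ and $\beta$, whose limits on the two
sides of each marked point are the same subspace of $W$, killed by $w$ if $j=0$. The
labels $v$ of an eigenvector lie in $W$.
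\end{lemma}

\begin{proof}
Given $S$, let $S_m\subset V_m$ be its parallel sections. Suppose $j>0$. If the
labels of $S_1$ at a marked point were not all in $W$, then by $(*)$ one of them
would have $e_j^*v\ne0$. The limit of $t^{(j-1)/2}\gamma t^{-J}v$ would then be a
vector of the limit of $S$ outside $W$. So the labels lie in $W$, and
$\Sigma$-invariance shows that $a$ kills them. Thus, for every $j$, the map $A_m$
takes $S_{m+1}$ isomorphically to $S_m$, and $w_mS_{m+1}=0$. On $S_0$, the invertible
map $A_0A_1$ commutes with $B_0$, and a common eigenvector solves (\ref{eigen}).

Conversely, let $(v_0,v_1)$ solve (\ref{eigen}), and let $j>0$. At $\theta_\infty$
the label of $v_1=A_1v_0$ is in $W$. At $\theta_0$ it is an eigenvector of $\Sigma$
killed by $e_j^*$, so it is in $W$ by $(*)$. For every $j$, then, $v_0$ and $v_1$
span a suitable $S$.
\end{proof}

We now show that solutions are Nahm complexes. The hypothesis is kept weak for use
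in Section \ref{sec:real}.

\begin{lemma}\label{poles}
Let $j>0$, and let $T,\beta$ solve Nahm's equations on $(0,t_0]$ in a
$\nabla$-parallel frame, with $T-J/t$ and $\beta-J_+/t$ in $L^2$. Then the parts of
spin $l$ of these differences are $t^l$ times functions analytic at $0$. Moreover
(\ref{normal}) holds, with $\Sigma=\lim_{t\to0}t^J\beta\,t^{-J}\in\Sl$.
\end{lemma}

\begin{proof}
Write $T=T_1$, $\beta=T_2+iT_3$, $J=J_1$ and $J_+=J_2+iJ_3$, with Hermitian entries.
The equations read $T_1'=i[T_2,T_3]$ and its cyclic permutations. So
$Y_a=T_a-J_a/t$ satisfies
\[Y'=t^{-1}\Lambda Y+R(Y),\qquad (\Lambda Y)_a=i\sum\epsilon_{abc}[J_b,Y_c],\]
with $R$ quadratic. The operator $\Lambda$ is $\sum_b\sigma_b\otimes\ad J_b$, where
the $\sigma_b$ are the matrices of spin $1$. Comparing Casimir operators on
$(\text{spin }1)\otimes(\text{spin }l)$ shows that $\Lambda$ is diagonalizable there,
with eigenvalues among $l$, $-1$ and $-l-1$.

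A component with eigenvalue $\lambda$ satisfies
$(t^{-\lambda}Y_\lambda)'=t^{-\lambda}R_\lambda$, and $R\in L^1$. For
$\lambda\le-1$, the function $t^{-\lambda}Y_\lambda$ thus has a limit at $0$, which
vanishes because $Y\in L^2$. Hence
\begin{equation}\label{voc}
Y_\lambda(t)=\int_0^t(\tau/t)^{-\lambda}R_\lambda\,d\tau\quad(\lambda\le-1),\qquad
Y_\lambda(t)=(t/t_0)^lY_\lambda(t_0)-\int_t^{t_0}(t/\tau)^lR_\lambda\,d\tau
\quad(\lambda=l).
\end{equation}
In particular $Y$ is bounded.

Let $Y^{(l)}$ be the part of spin $l$. A product of matrices of spins $l_1$ and $l_2$
contains only spins $l$ for which $l_1+l_2-l$ is a nonnegative integer. So if
$Y^{(l)}=O(t^{\min(l,m)})$ for all $l$, the same bounds hold for $R^{(l)}$. With
$n=\min(l,m+\frac12)$, we then have $R^{(l)}=O(\tau^{n-1/2})$. Using
$(t/\tau)^l\le(t/\tau)^n$ for $t\le\tau$, Equations (\ref{voc}) give
$Y^{(l)}=O(t^n)$. By induction on $m$, all the $Z^{(l)}=t^{-l}Y^{(l)}$ are bounded.

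By the same rule for products,
$Z'=-t^{-1}\tilde\Lambda Z+\tilde R(t,Z)$ with $\tilde R$ a \emph{polynomial}. Here
$\tilde\Lambda=l-\Lambda$ on spin $l$, so its eigenvalues are nonnegative.
Integrating from $0$,
\[Z(t)=Z_0+t\int_0^1\sigma^{\tilde\Lambda}\,\tilde R\bigl(\sigma t,Z(\sigma t)\bigr)
\,d\sigma,\qquad Z_0\in\ker\tilde\Lambda.\]
Fix a large $M$. For small $t_1$, the right side is a contraction on functions
bounded by $M$ on $(0,t_1)$, and also on holomorphic functions bounded by $M$ on
$|t|<t_1$. The two fixed points agree, so $Z$ is analytic at $0$.

Conjugation by $t^J$ multiplies the part of spin $l$ and weight $m$ by $t^m$, and
$l+m$ is a nonnegative integer. So $\hat\alpha=t^JY_1t^{-J}$ and
$\hat\beta=t^J\beta t^{-J}$ are analytic at $0$. Only the terms with $m=-l$ survive
in $\hat\beta(0)-J_+$, whence $\hat\beta(0)\in\Sl$. Let $\Psi'+\hat\alpha\Psi=0$ with
$\Psi(0)=1$. The parallel sections are $t^{-J}\Psi(t)v$, and $\beta$ acts on $v$ by
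$\hat\beta(0)$. Finally let $\gamma(t)=t^{-J}\Psi(t)t^J$. For fixed $t$, the function
$\tau\mapsto t^{-J}\Psi(\tau)t^J$ solves a linear equation with coefficient
$(\tau/t)^JY_1(\tau)(\tau/t)^{-J}$. Its part of weight $m$ is
$(\tau/t)^mO(\tau^{|m|})$, which is bounded uniformly for $\tau\le t$. Hence
$\gamma=1+O(t)$.
\end{proof}

\section{The real equation.}\label{sec:real}

Every solution now has a datum. We first compare the two notions of irreducibility
and prove uniqueness. Both rest on one identity: if Nahm's equations hold, $Ds=0$ and
$\beta s=xs$, then
\begin{equation}\label{bochner}
(|s|^2)'=-2\langle Ts,s\rangle,\qquad
(|s|^2)''=4|Ts|^2+|(\beta^*-\bar x)s|^2.
\end{equation}
This follows from $\nabla s=-Ts$ and $-2\nabla T=[\beta-x,(\beta-x)^*]$.

\begin{lemma}\label{irreducible}
A solution is irreducible if and only if its datum is.
\end{lemma}

\begin{proof}
A reducible solution gives an eigenvector, by Lemma \ref{sub}. Conversely, by
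duality, suppose the datum has an eigenvector. It gives a continuous parallel section
$s$ over the universal cover, multiplied by a nonzero constant after each turn.
Adding a real constant to $\alpha$, we can make $f=|s|^2$ periodic. By
(\ref{bochner}), $f$ is convex on each arc. If $j>0$, then $s=\gamma v$ with
$v\in W$, so $\langle Js,s\rangle/t=O(t)$ and $f'$ is continuous. If $j=0$, then
$ws=0$ and $\Delta f'=|u^*s|^2\ge0$. So $f$ is convex and periodic, hence constant.
Thus $Ts=0$, $\beta^*s=\bar xs$ and, if $j=0$, $u^*s=0$. The solution is reducible.
\end{proof}

\begin{lemma}\label{unique}
Two solutions with isomorphic data differ by a unitary gauge transformation.
\end{lemma}

\begin{proof}
Let $g$ be the gauge transformation (\ref{Ot}) between them, and $h=g^*g$. The two
$\mathrm{Hom}$ bundles also carry solutions, and (\ref{bochner}) applies to their
sections $g$ and $g^{-1}$ with $x=0$. So the function $f$, equal to
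$|g|^2+|g^{-1}|^2$ on $I_0$ and to $|g|^2+|g^{-1}|^2-2j$ on $I_1$, is continuous on
the circle and convex on each arc. Its derivative is
\[f'=-2\tr g^*(\tilde Tg-gT)-2\tr(g^{-1})^*(Tg^{-1}-g^{-1}\tilde T).\]
Suppose $j>0$. The poles contribute $O(t)$, because $\tr g^*[J,g]$ is quadratic in
the components of $g$ of nonzero weight, and likewise for $g^{-1}$. At $t=0$ the
$\C^j$-blocks of the bounded parts cancel between the two terms, and the $W$-blocks
give the derivative on the other side. So $f'$ is continuous. If $j=0$, then
$\tilde u=gu$, $\tilde w=wg^{-1}$, and (\ref{jumps}) gives
\[\Delta f'=u^*(h-1)^2(1+h^{-1})u+w(h^{-1}-1)^2(1+h)w^*\ge0.\]
In both cases $f$ must be constant. By (\ref{bochner}), $g$ then intertwines
$\nabla,T,\beta$ and $\beta^*$, and for $j=0$ we get $hu=u$ and $wh=w$. So
$gh^{-1/2}$ is the required transformation.
\end{proof}

For existence, fix a model $(D,\beta,u,w)$ of an irreducible datum. Its $\mu$ is
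bounded: in (\ref{model}), $\beta=J_+/t+\beta_1$ with $\beta_1$ bounded and commuting
with $J_-$, so that $\mu=[\beta_1,\beta_1^*]$. Below, terms in $u$ and $w$ are
present only if $j=0$, and $\sum$ is a sum over the two marked points.

Let $\HH$ be the Hilbert space of Hermitian endomorphisms $\xi$ of Sobolev class
$L^2_1$ on each closed arc, whose two values at each marked point have the form
$\xi_0$ and $\diag(\xi_0,0)$. Hardy's inequality gives
$\|(\xi-\xi(0))/t\|\le2\|\xi'\|$ near a pole, and $\xi(0)$ commutes with $J$ and
$J_+$. So $\xi\mapsto(D\xi,[\beta,\xi])$ is bounded from $\HH$ to $L^2$. A subscript
$\xi$ will denote the fields transformed by $e^\xi$:
\[D_\xi=e^\xi De^{-\xi},\qquad\beta_\xi=e^\xi\beta e^{-\xi},\qquad u_\xi=e^\xi u,
\qquad w_\xi=we^{-\xi}.\]

The energy density $\rho=2|T|^2+|\beta|^2$ is invariant under unitary gauge
transformations. An infinitesimal gauge transformation with Hermitian part $\zeta$
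changes it by
\begin{equation}\label{first}
-4\tr(T\nabla\zeta)+2\tr(\zeta[\beta,\beta^*])=2\tr(\zeta\mu)-4(\tr\zeta T)'.
\end{equation}
Differentiating once more gives, pointwise,
\[\frac{d^2}{ds^2}\rho_{s\xi}=4|e^{s\xi}(D\xi)e^{-s\xi}|^2
+4|e^{s\xi}[\beta,\xi]e^{-s\xi}|^2.\]
The energy itself diverges at the poles, so we use
\[\Phi(\xi)=\int\bigl(\rho_\xi-\rho+4(\tr\xi T)'\bigr)\,d\theta
+\sum\bigl(|u_\xi|^2+|w_\xi|^2-|u|^2-|w|^2\bigr).\]
By Taylor's formula, the integral converges, and for $c>0$
\begin{equation}\label{taylor}
\Phi(c\xi)=c\,\Phi_1(\xi)+4\int_0^c(c-s)H_s(\xi)\,ds,
\end{equation}
where
\begin{align*}
\Phi_1(\xi)&=2\int\tr(\xi\mu)\,d\theta+2\sum\tr\xi(uu^*-w^*w),\\
H_s(\xi)&=\|e^{s\xi}(D\xi)e^{-s\xi}\|^2+\|e^{s\xi}[\beta,\xi]e^{-s\xi}\|^2
+\sum\bigl(|e^{s\xi}\xi u|^2+|w\xi e^{-s\xi}|^2\bigr).
\end{align*}
Note that $|\Phi_1(\xi)|\le C\|\xi\|_\infty$.

\begin{lemma}\label{minimum}
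The functional $\Phi$ attains its minimum on $\HH$.
\end{lemma}

\begin{proof}
Weakly convergent sequences in $\HH$ converge uniformly, so each $H_s$ is weakly
lower semicontinuous, and so is $\Phi$. The Hermitian part of $D\xi$ is $\nabla\xi$.
Hence bounds on $\|\xi\|_\infty$ and on $\int_0^1(1-s)H_s(\xi)\,ds$ bound $\xi$ in
$\HH$. It therefore suffices to bound $\|\xi\|_\infty$ on the set $\Phi\le0$.

Suppose instead that $\Phi(c_n\eta_n)\le0$, with $\|\eta_n\|_\infty=1$ and
$c_n\to\infty$. By (\ref{taylor}), the integrals $\int_0^{c_n/2}H_s(\eta_n)\,ds$ are
bounded. So a subsequence converges weakly to some $\eta$ with $\|\eta\|_\infty=1$,
and by Fatou's lemma
\[\int_0^\infty H_s(\eta)\,ds<\infty.\]
This forces $D\eta$ and $[\beta,\eta]$, almost everywhere, to map each eigenspace of
$\eta$ into the sum of those with strictly smaller eigenvalue. It also forces $w$ to
vanish on the negative eigenspaces. Then
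$(\tr\eta^n)'=n\tr(\eta^{n-1}D\eta)=0$ for all $n$, so the eigenvalues are constant on
each arc. The nonzero ones are the same on both arcs, by the definition of $\HH$.

Passing to the dual complex and $-\eta^T$ if necessary, we may assume that the
smallest eigenvalue $\nu$ is negative. Its eigenspaces form a subbundle $S$, killed by
$D\eta$ and $[\beta,\eta]$. For a section $v$ of $S$,
\[(\eta-\nu)Dv=-(D\eta)v=0,\qquad(\eta-\nu)\beta v=-[\beta,\eta]v=0.\]
So $S$ is preserved by $D$ and $\beta$. As $\nu\ne0$, its two limits at each marked
point are the same subspace of $W$. Lemma \ref{sub} now contradicts irreducibility.
\end{proof}

\begin{lemma}\label{solution}
If $\xi$ minimizes $\Phi$, then $(D_\xi,\beta_\xi,u_\xi,w_\xi)$ is a solution with
the given datum.
\end{lemma}

\begin{proof}
Let $\eta\in\HH$ be constant near each end of each arc, so that $\tr\eta T$ vanishes
there and $\int(\tr\eta T)'=0$. Varying $\xi$ in the direction $\eta$ acts on the
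transformed fields as an infinitesimal gauge transformation with Hermitian part
\[\zeta=\frac12\int_{-1}^1e^{\sigma\xi}\eta\,e^{-\sigma\xi}\,d\sigma.\]
The map $\eta\mapsto\zeta$ is pointwise invertible, as its eigenvalues have the form
$\sinh\lambda/\lambda$ with $\lambda$ real. Differentiation under the integral is
justified by the pointwise form of (\ref{taylor}), and (\ref{first}) gives
\begin{equation}\label{EL}
\int\bigl(-4\tr(T_\xi\nabla_\xi\zeta)+2\tr(\zeta[\beta_\xi,\beta_\xi^*])\bigr)\,d\theta
+2\sum\tr\zeta(u_\xi u_\xi^*-w_\xi^*w_\xi)=0.
\end{equation}
Taking $\eta$ supported in the interior shows that (\ref{real}) holds weakly.

By Hardy's inequality, $\alpha_\xi-J/t$ and $\beta_\xi-J_+/t$ are in $L^2$ near a
pole. So the $\nabla_\xi$-parallel unitary frames are of class $L^2_1$ up to the marked
points. Pass to these frames, normalized to agree with the old ones at the marked
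point; the two differences remain in $L^2$. The equations become
$2T_\xi'=-[\beta_\xi,\beta_\xi^*]$ and $\beta_\xi'=-[T_\xi,\beta_\xi]$. Thus the fields
are smooth away from the poles, and Lemma \ref{poles} gives the required form at the
poles.

At a pole, the transformation $g$ from the model to the new frame tends to
$\diag(g_0,1)$. It acts on the labels of (\ref{normal}) by a matrix $c$ with
$t^{-J}c\,t^J=\gamma^{-1}g$. By Lemma \ref{slice}, $c=\diag(g_0,1)$. So the $W$-block
of $\beta_\xi$ is continuous, and the datum is unchanged. For $j=0$, the condition
$\Delta\beta_\xi=u_\xi w_\xi$ and the datum are plainly preserved.

Only the matching of $T_\xi$ remains. Take $\eta$ supported near one marked point, and
equal to $\eta_0$ and $\diag(\eta_0,0)$ close to it. The integrand of (\ref{EL}) is now
$-4(\tr\zeta T_\xi)'$, so
\[2\Delta(\tr\zeta T_\xi)+\tr\zeta(u_\xi u_\xi^*-w_\xi^*w_\xi)=0.\]
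The value of $\zeta$ on $W$ is an arbitrary Hermitian matrix, so for $j=0$ this is
(\ref{jumps}). For $j>0$ it is the continuity of the $W$-block, provided that
$\tr(\zeta J)/t\to0$. In the parallel frame, $\zeta$ is an average of matrices
$M\diag(\eta_0,0)M^{-1}$, with $M$ of class $L^2_1$ and block diagonal at $t=0$. The
off-diagonal blocks of $M^{\pm1}$ are $o(t^{1/2})$, uniformly in $\sigma$. Hence the
$\C^j$-block of $\zeta$ is $o(t)$, as needed.
\end{proof}

Lemma \ref{poles} and Theorem \ref{complexes} attach a datum to every solution. By
Lemma \ref{irreducible}, this sends irreducible solutions to irreducible data, and
only those. The map is injective on unitary gauge classes by Lemma \ref{unique}, and
it reaches every irreducible datum by Lemmas \ref{minimum} and \ref{solution}. We have
proved the following.

\begin{theorem}\label{nahm}
Irreducible solutions of rank $(k,k+j)$ to Nahm's equations on the circle, up to
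unitary gauge transformations, correspond bijectively to isomorphism classes of
irreducible data.
\end{theorem}

Theorems \ref{bundles} and \ref{nahm} together prove Theorem \ref{main}, for all
$k\ge0$ and $j\ge0$.

\end{document}
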